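\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\argmin}{\mathop{\rm arg\,min}}
\newcommand{\Darrow}{\overset{\mathcal{D}}{\longrightarrow}}
\newcommand{\Parrow}{\overset{\mathbb{P}}{\longrightarrow}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ko}{k_{\mathrm{opt}}}
\newcommand{\Km}{K_{\max}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\DoA}{\mathrm{DoA}(G_\gamma)}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{The Smooth Bias Estimator with a Data-Driven Upper Bound:\\
Limit Theory and a Phase Transition for SAMSEE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schneider, Krajina and Krivobokova estimate the bias of the Hill estimator at a sample fraction $k$ by averaging Hill estimates up to a bound $K$. They prove asymptotic normality under a second order condition, for deterministic $K$ of the same order as $k$. We show that regular variation alone suffices and that $K$ may be random and of larger order. We also identify exactly the deterministic sequences for which such a theorem holds.

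We then analyse the data-driven bound used in their threshold selector SAMSEE. In the Hall class, SAMSEE estimates the optimal sample fraction consistently if and only if the second order parameter $\rho$ equals $-1$. Under a smoothness condition we determine its behaviour for every other $\rho<0$. It misses the optimum by an explicit power of $\log n$ if $\rho\le-4/13$, and by a power of $n$ if $\rho>-4/13$. A simpler choice of $K$ removes this phase transition.
\end{abstract}

\paragraph{AMS 2010 Subject Classification:} Primary 62G32; secondary 62G20, 60F05

\paragraph{Keywords:} Hill estimator, bias estimation, threshold selection, regular variation, local time, phase transition

\section{Introduction}

Heavy-tailed models are used wherever a few large observations determine the risk, as with insurance claims, operational losses or rainfall. Let $X_1,\dots,X_n$ be i.i.d.\ with distribution function $F$ and order statistics $X_{(1,n)}\le\dots\le X_{(n,n)}$, and put $U(t):=F^{\leftarrow}(1-1/t)$. We write $F\in\DoA$, with $\gamma>0$, if the first order condition
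\[
\lim_{t\to\infty}U(tx)/U(t)=x^\gamma,\qquad x>0,
\]
holds. The standard estimator of $\gamma$ is that of \citet{Hill},
\[
\hat\gamma_k:=\frac1k\sum_{i=1}^k\log\frac{X_{(n-i+1,n)}}{X_{(n-k,n)}}.
\]
Its bias is usually described by the second order condition
\begin{equation}\label{E:second}
\lim_{t\to\infty}\frac{U(tx)/U(t)-x^\gamma}{A(t)}=x^\gamma\frac{x^\rho-1}{\rho},\qquad x>0,
\end{equation}
where $A$ has constant sign and $|A|$ is regularly varying with index $\rho<0$. We write $\beta:=-\rho$ throughout. The sample fraction $\ko$ that minimizes the asymptotic mean square error (AMSE) $\gamma^2/k+A(n/k)^2/(1+\beta)^2$ satisfies
\begin{equation}\label{E:kopt}
2\beta\,\ko A(n/\ko)^2\sim\gamma^2(1+\beta)^2,\qquad \ko=n^{2\beta/(1+2\beta)+o(1)},
\end{equation}
see \citet[Section 3.2]{dHF}. If $A(t)\sim A_0t^\rho$ for some $A_0\ne0$, we say that $F$ is in the Hall class. A data-driven sample fraction $\hat k$ is called consistent if $\hat k/\ko\to1$ in probability.

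Many rules for choosing $k$ have been proposed, and \citet{BD} give a recent review. Consistent rules for the Hall class were constructed by \citet{HW}, \citet{DK} and \citet{Dan}. Rules of Lepski type come with non-asymptotic guarantees under weaker assumptions, at the price of iterated logarithms \citep{BT,LST}. Other procedures minimize a criterion computed from the sample, such as a distance to the fitted Pareto tail or the variability of trimmed Hill statistics \citep{BAB}. The behaviour of such a random minimizer has to be studied separately, as \citet{DJRW} did for the minimum distance procedure.

Our subject is the smooth AMSE estimator, SAMSEE, of \citet{SKK}. Like the smoothed Hill plot of \citet{RS}, it is built from averages of Hill estimates. Let
\[
\bar\gamma_K:=\frac1K\sum_{j=1}^K\hat\gamma_j,\qquad
\bar\gamma_{\mathrm{up},K,k}:=\frac1{K-k+1}\sum_{j=k}^K\hat\gamma_j .
\]
The smooth bias estimator is
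\begin{equation}\label{E:bias}
\bar b_{K,k}:=\bar\gamma_{\mathrm{up},K,k}-\bar\gamma_K=\frac{k-1}{K-k+1}\,(\bar\gamma_K-\bar\gamma_{k-1}),
\end{equation}
with $\bar b_{K,1}=0$. The main result of \citet[Theorem 3]{SKK} assumes (\ref{E:second}) and deterministic intermediate sequences with $\sqrt kA(n/k)\to\lambda$ and $k/K\to c\in(0,1)$. It states that
\begin{equation}\label{E:SKK}
\sqrt k\,\bar b_{K,k}\Darrow\mathcal N\Big(\frac{\lambda}{(1-\rho)^2}\,\frac{c^\rho-1}{c^{-1}-1},\ \gamma^2\nu(c)\Big),
\end{equation}
where $\nu(c):=2c^2(1-c+c\log c)/(1-c)^2$. SAMSEE, however, uses a data-driven bound $K^*$, which minimizes the local variation of a goodness-of-fit curve. To our knowledge, neither the order of $K^*$ nor the consistency of SAMSEE has been determined.

In Section \ref{S:bias} we extend (\ref{E:SKK}) to every $F\in\DoA$, to random $K$ and to $c=0$, and show that this range of sequences cannot be enlarged. In Section \ref{S:samsee} we prove that $\ko/K^*\to0$. The procedure therefore works in the case $c=0$, which (\ref{E:SKK}) excludes. We then decide when SAMSEE is consistent, find a phase transition of $K^*$ at $\rho=-4/13$, and give two modifications. Section \ref{S:ex} contains examples, and all proofs are in Appendix \ref{S:proofs}.

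\section{The bias estimator under the first order condition}\label{S:bias}

Without (\ref{E:second}) there is no function $A$ to centre with. We use the population versions of $\hat\gamma_k$ and $\bar\gamma_k$ instead,
\[
H(t):=\frac1t\int_0^t\log\frac{U(1/s)}{U(1/t)}\,\mathrm ds,\qquad \bar H(t):=\frac1t\int_0^tH(s)\,\mathrm ds,
\]
and put
\[
b_{n,K,k}:=\frac{k-1}{K-k+1}\Big(\bar H\Big(\frac Kn\Big)-\bar H\Big(\frac{k-1}n\Big)\Big).
\]

\begin{thm}\label{T:clt}
\begin{enumerate}
\item[(i)] Let $F\in\DoA$ and let $k\to\infty$ be deterministic. Let $K$ be possibly random, with $K/n\to0$ and $k/K\to c\in[0,1)$ in probability. Then
\[
\sqrt{\frac{k}{\nu(k/K)}}\,\big(\bar b_{K,k}-b_{n,K,k}\big)\Darrow\mathcal N(0,\gamma^2).
\]
\item[(ii)] Let $2\le k\le K$ be deterministic with $K\to\infty$ and $K/n\to0$. If $k\not\to\infty$ or $\limsup k/K=1$, there is an $F\in\DoA$ for which no deterministic centring and scaling of $\bar b_{K,k}$ has a non-degenerate normal limit.
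\end{enumerate}
\end{thm}

By passing to subsequences we obtain, for deterministic sequences, that $\bar b_{K,k}$ is asymptotically normal for all $F\in\DoA$ if and only if $k\to\infty$ and $\limsup k/K<1$.

Under (\ref{E:second}), Karamata's theorem gives $\bar H(t)-\gamma\sim A(1/t)/(1-\rho)^2$. If in addition $\sqrt kA(n/k)\to\lambda$ and $c>0$, then $\sqrt k\,b_{n,K,k}$ converges to the mean in (\ref{E:SKK}). So (\ref{E:SKK}) is a special case of part (i).

The closest precedent for part (i) is due to \citet{CV}. They showed that least-squares estimators of the tail index, unlike the Hill estimator, are asymptotically normal over the whole domain of attraction. The same phenomenon occurs here because $\bar\gamma_K$ is essentially a kernel estimator in the sense of \citet{CDM}, with a kernel $\log(1/u)$ that vanishes at $u=1$.

\section{SAMSEE -- The data-driven upper bound}\label{S:samsee}

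We recall the procedure of \citet{SKK}. It uses a working value $\hat\rho$ of the second order parameter. Put $\alpha:=-\hat\rho$ and
\[
w(u):=\alpha\,\frac{u^{-1}-1}{u^{-\alpha}-1}\quad(0<u<1),\qquad w(1):=1.
\]
The recommended \emph{standard version} has $\hat\rho=-1$, so that $w\equiv1$. Let
\[
M_k:=\frac1k\sum_{i=1}^k\log^2\frac{X_{(n-i+1,n)}}{X_{(n-k,n)}},\qquad \hat\gamma_{\mathrm V,k}:=\frac{M_k}{2\hat\gamma_k}.
\]
The residuals and their mean square are
\[
R_{K,k}:=\hat\gamma_{\mathrm V,k}+w(k/K)\,\bar b_{K,k}-\hat\gamma_k,\qquad \cE(K):=\frac1K\sum_{k=1}^KR_{K,k}^2 .
\]
The upper bound is the point where $\cE$ is flattest,
\[
K^*:=\argmin_{3\le K\le\Km}V(K),\qquad V(K):=\sum_{i=-2}^2\big(\cE(K)-\cE(K+i)\big)^2 .
\]
Finally, with $K=K^*$, the selected sample fraction is
\begin{equation}\label{E:khat}
\hat k:=\argmin_{1<k<K}\Big\{\frac{(2\hat\gamma_{\mathrm V,K}-\hat\gamma_{K})^2}{k}+\Big(\frac{1+\alpha}{\alpha}\,w(k/K)\,\bar b_{K,k}\Big)^2\Big\}.
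\end{equation}

\citet{SKK} require $K$ to be intermediate but do not specify a search range. Without a restriction, the criterion involves the bulk of $F$, about which tail conditions say nothing. We allow any deterministic bound with
\[
\Km/n\to0,\qquad \log\Km/\log n\to1,
\]
for example $\Km=\lfloor n/\log n\rfloor$. For random sequences, $\sim$ means that the ratio tends to one in probability.

\begin{thm}\label{T:cons}
Assume (\ref{E:second}). Let $\hat\rho$ be a constant or an estimator that lies in a fixed compact subset of $(-\infty,0)$ with probability tending to one. Then $K^*/\ko\Parrow\infty$ and
\begin{equation}\label{E:ratio}
\Big(\frac{\hat k}{\ko}\Big)^{1+2\alpha}\sim\frac{\beta(1+\beta)^2}{\alpha(1+\alpha)^2}\Big(\frac{K^*}{\ko}\Big)^{2\alpha}\frac{A(n/\ko)^2}{A(n/K^*)^2}.
\end{equation}
Moreover, the following statements hold.
\begin{enumerate}
\item[(i)] In the standard version, $\hat k/\ko$ tends in probability to $0$ if $\rho<-1$ and to $\infty$ if $\rho>-1$. In the Hall class, $\hat k$ is consistent if and only if $\rho=-1$.
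\item[(ii)] In the Hall class, $\hat k$ is consistent if $(\hat\rho-\rho)\log n\Parrow0$. If (\ref{E:smooth}) below also holds, it is consistent only if $(\hat\rho-\rho)\log\log n\Parrow0$.
\end{enumerate}
\end{thm}

Consistency of $\hat\rho$ alone is therefore not enough. Together, Theorems \ref{T:clt} and \ref{T:cons} give the limit law of the bias estimator with the bound that the procedure actually uses. For $k\to\infty$ with $k=O(\ko)$,
\[
\frac{K^*}{\sqrt k}\big(\bar b_{K^*,k}-b_{n,K^*,k}\big)\Darrow\mathcal N(0,2\gamma^2).
\]

\subsection{The location of $K^*$ if $\rho\ne-1$}

To quantify the inconsistency we have to locate $K^*$. Since $V(K)$ reacts to individual spacings, we use the von Mises form of (\ref{E:second}). That is, $U$ is locally absolutely continuous near infinity and
\begin{equation}\label{E:smooth}
tU'(t)/U(t)=\gamma+A(t)(1+o(1)),\qquad t\to\infty.
\end{equation}
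Define
\begin{equation}\label{E:psi}
\psi(u):=\frac1{(1+\beta)^2}\Big(\frac{\alpha u^\alpha(1-u^\beta)}{1-u^\alpha}-\beta u^\beta\Big),\qquad\kappa:=\int_0^1\psi(u)^2\,\mathrm du.
\end{equation}
In the standard version,
\[
(1+\beta)^2\psi(u)=u^\beta\Big(\frac{u^{-\beta}-1}{u^{-1}-1}-\beta\Big).
\]
By convexity or concavity of $x\mapsto x^\beta$, this has the sign of $\beta-1$ on all of $(0,1)$. Hence $\kappa>0$ if $\rho\ne-1$. In that case let $K_n$ be an intermediate sequence with
\begin{equation}\label{E:Kn}
2\beta\kappa\,K_nA(n/K_n)^2\sim\gamma^2\log K_n .
\end{equation}
This determines $K_n$ up to asymptotic equivalence, and $K_n=n^{2\beta/(1+2\beta)+o(1)}$.

\begin{thm}\label{T:phase}
Assume (\ref{E:second}) and (\ref{E:smooth}) with $\rho\ne-1$, and consider the standard version.
\begin{enumerate}
\item[(i)] If $\rho<-4/13$, or if $\rho=-4/13$ and $F$ is in the Hall class, then $K^*\sim K_n$.
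\item[(ii)] If $-4/13<\rho<0$, then $K^*\sim\Km$.
\end{enumerate}
\end{thm}

The critical value arises from two competing flat places of $\cE$. Near $\Km$ its increments are of size $n^{-1+o(1)}$. Near $K_n$ they change sign, and up to logarithms they move like a random walk with steps of size $K_n^{-5/2}$. This walk crosses zero about $K_n^{1/2}$ times. As $V$ involves four consecutive increments, the best crossing gains a further factor $(K_n^{1/2})^{-1/4}$. Thus $K_n^{-21/8}$ competes with $n^{-1}$, and the exponents agree at $\rho=-4/13$.

Inserting Theorem \ref{T:phase} into (\ref{E:ratio}) determines SAMSEE for every $\rho<0$.

\begin{cor}\label{C:all}
Let $F$ be in the Hall class and satisfy (\ref{E:smooth}), and consider the standard version. If $\rho=-1$, then $\hat k\sim\ko$. If $\rho\le-4/13$ and $\rho\ne-1$, then
\begin{equation}\label{E:logpower}
\frac{\hat k}{\ko}\sim\Big(\frac{\beta(1+\beta)^2}{4}\Big)^{1/3}\Big(\frac{2\beta\log n}{(1+2\beta)(1+\beta)^2\kappa}\Big)^{\frac{2(1-\beta)}{3(1+2\beta)}}.
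\end{equation}
If $\rho>-4/13$, then $\hat k=n^{2/3+o_p(1)}$ and $|\hat\gamma_{\hat k}-\gamma|=n^{-\beta/3+o_p(1)}$.
\end{cor}

In the last case the error exceeds the optimal order $n^{-\beta/(1+2\beta)}$ by a power of $n$.

\subsection{Two modifications}

The phase transition disappears if one minimizes $\cE$ itself, that is, if $K^*$ is replaced by
\[
K^\dagger:=\argmin_{3\le K\le\Km}\cE(K).
\]
Full consistency needs a good estimator of $\rho$. One is obtained by applying the first passage idea of \citet{DK} to $B_j:=\bar b_{2j,j+1}$. Let $J_1$ and $J_2$ be the smallest $j$ with $\sqrt j|B_j|\ge n^{1/4}$ and $\sqrt j|B_j|\ge n^{1/3}$, respectively. Put
\begin{equation}\label{E:rhohat}
\hat\rho:=-\frac{\log|B_{J_2}/B_{J_1}|}{\log(J_2/J_1)},
\end{equation}
and $\hat\rho:=-1$ if this is undefined or not negative.

\begin{thm}\label{T:repair}
Let $F$ be in the Hall class.
\begin{enumerate}
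\item[(i)] The standard version with $K^\dagger$ in place of $K^*$ is consistent if $\rho=-1$ and satisfies (\ref{E:logpower}) for every other $\rho<0$.
\item[(ii)] SAMSEE with $K^*$ and the working value (\ref{E:rhohat}) is consistent for every $\rho<0$.
\end{enumerate}
\end{thm}

\section{Application to standard distributions}\label{S:ex}

The Fr\'echet distributions and the Burr distribution $1-F(x)=(1+\sqrt x)^{-1}$ are in the Hall class with $\rho=-1$. For them the standard version is consistent.

For the Student-t distribution with $d$ degrees of freedom,
\[
\frac{tU'(t)}{U(t)}=\frac1d+\frac{d+1}{d+2}\,U(t)^{-2}(1+o(1)),
\]
so Corollary \ref{C:all} applies with $\rho=-2/d$. The loss is at most logarithmic for $d\le13/2$ and polynomial for $d>13/2$. The value $d=6$, which \citet{SKK} use in their simulations, is the last integer before the transition.

For the Cauchy distribution we have $\psi(u)=u(1-u)/9$ and $\kappa=1/2430$, which gives
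\[
\hat k/\ko\sim(9/2)^{1/3}(216\log n)^{-2/15}.
\]
Such a slow drift is compatible with good performance at moderate sample sizes. All our results are asymptotic, and only Theorem \ref{T:clt} covers the case $\rho=0$.

\appendix
\section{Auxiliary results and proofs of the theorems}\label{S:proofs}

Only the largest $o(n)$ observations matter, so we may assume $X_i\ge1$. Put $Q(s):=\log U(1/s)$ and represent $\log X_{(n-j+1,n)}=Q(\xi_j)$, where $\xi_1<\dots<\xi_n$ are uniform order statistics. Write $h_i^j:=\sum_{l=i}^j1/l$.

\subsection{The averaged Hill process}

\begin{lem}\label{L:process}
Let $F\in\DoA$, let $l$ be an intermediate sequence and put
\[
\Xi_n(x):=\sqrt l\,\big(\bar\gamma_{\lceil lx\rceil}-\bar H(\lceil lx\rceil/n)\big).
\]
On every interval $[1,M]$, $\Xi_n$ converges weakly in the supremum norm to $\gamma\Xi$. Here $\Xi$ is a continuous centred Gaussian process with covariance $(2+\log(y/x))/y$ for $x\le y$. Moreover, for some $s_0>0$ and all $\epsilon>0$,
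\[
\lim_{M\to\infty}\limsup_{n\to\infty}\PP\Big(\sqrt l\max_{Ml\le j\le s_0n}|\bar\gamma_j-\bar H(j/n)|>\epsilon\Big)=0.
\]
\end{lem}

\begin{proof}
Let $\mu:=-\mathrm dQ$, $N(s):=\#\{i:\xi_i\le s\}$ and $\phi(u):=u\log_+(1/u)$. By the first order condition, $\mu((s/2,s])$ is bounded for $s\le4s_0$, for some $s_0>0$. Almost surely no $\xi_i$ is an atom of $\mu$, so Fubini's theorem gives
\begin{equation}\label{E:int}
\hat\gamma_j=\frac1j\int N(s)\one\{N(s)\le j\}\,\mu(\mathrm ds),\qquad \bar H(t)=\int\phi(s/t)\,\mu(\mathrm ds).
\end{equation}
Since $0\le h_i^j-\log(j/i)\le1/i$ for $i\le j$, averaging yields
\[
\bar\gamma_j-\bar H(j/n)=\int\Big\{\phi\Big(\frac{N(s)}j\Big)-\phi\Big(\frac{ns}j\Big)+q_j(s)\Big\}\mu(\mathrm ds),
\]
where $0\le q_j(s)\le j^{-1}\one\{1\le N(s)\le j\}$. Concavity of $\phi$ on $[0,1]$ gives
\[
|\phi(v)-\phi(u)|\le(1+\log_+(1/u))|v-u|,\qquad u>0,\ v\ge0.
\]
We also have $\EE|N(s)-ns|\le\sqrt{ns}$ and $\PP(N(s)\ge1)\le\min(1,ns)\le\sqrt{ns}$.

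Let $J\le s_0n$. The event $N(4J/n)>2J$ has probability $1-O(1/J)$. On it the integrand vanishes for $s>4J/n$ and $j\le2J$, and $\max_{J\le j\le2J}|\bar\gamma_j-\bar H(j/n)|$ is bounded by a variable with expectation at most
\[
\frac1J\int_0^{4J/n}\Big(2+\log\frac{4J}{ns}\Big)\sqrt{ns}\,\mu(\mathrm ds)=O(J^{-1/2}).
\]
Summing over $J=2^iMl$, $i\ge0$, proves the second assertion.

For the first, substitute $s=lu/n$ and let $\mu_n$ be the image of $\mu$. On compact subintervals of $(0,\infty)$, $\mu_n$ converges weakly to $\gamma\,\mathrm du/u$. The following bounds are uniform in $x\in[1,M]$. The range $u>2M$ contributes nothing with probability tending to one. The terms $q_j$ contribute $O_p(l^{-1/2}\log l)$ to $\Xi_n$. By the bounds above, the range $u<\epsilon$ contributes $O(\epsilon^{1/3})$ in expectation.

The tail empirical process $(N(lu/n)-lu)/\sqrt l$ converges weakly on $[0,2M]$ to a Brownian motion $W$. We pass to a version that converges uniformly almost surely. If $j/l\to x$, the function
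\[
\sqrt l\,\{\phi(N(lu/n)/j)-\phi(lu/j)\}
\]
is bounded on $[\epsilon,2M]$. It converges to $x^{-1}\phi'(u/x)W(u)$, uniformly outside any neighbourhood of $u=x$. The limit of $\mu_n$ has no atoms, so the integrals over $[\epsilon,2M]$ converge. As this holds for every such sequence $j$, the convergence is uniform in $x$. Letting $\epsilon\to0$ gives the limit $\gamma\Xi$ with
\[
\Xi(x)=\frac1x\int_0^x\Big(\log\frac xu-1\Big)W(u)\frac{\mathrm du}u=\frac1x\int_0^x\log\frac xv\,\mathrm dB(v).
\]
Here $B(v):=\int_0^vW(u)u^{-1}\mathrm du-W(v)$ is again a Brownian motion, as its covariance shows. The covariance of $\Xi$ follows.
\end{proof}

\subsection{Pathwise expansions}

In this and the next subsection (\ref{E:second}) holds. Replacing $A$ by an equivalent function, we take $|A|$ continuous and decreasing. We use one sequence $E_1,E_2,\dots$ of independent standard exponential variables for all $n$ and set $\xi_j=\exp(-\sum_{i=j}^nE_i/i)$, by R\'enyi's representation. Almost sure limits in this construction are limits in probability for the original sample. Put
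\begin{gather*}
Z_j:=j(Q(\xi_j)-Q(\xi_{j+1})),\qquad S_j:=\sum_{i\le j}(E_i-1),\qquad\bar S_j:=\frac1j\sum_{i\le j}\frac{S_i}i,\\
a_j:=A(n/j),\qquad \ell_j:=\sqrt{\frac{\log\log(16j)}j},\qquad r:=\sqrt{\frac{\log K}K}+|a_K| .
\end{gather*}
Then $\hat\gamma_j=j^{-1}\sum_{i\le j}Z_i$. For $k\le K$ we abbreviate $u:=k/K$ and $m:=K-k+1$.

The symbols $O$ and $o$ hold almost surely as $K\to\infty$ with $K\le\Km+2$. They are uniform in $j\le K+1$, in $k\le K$ and in $\alpha$ from a compact subset of $(0,\infty)$. The constants may be random.

The law of the iterated logarithm and summation by parts give, for all $j'\ge j$,
\begin{equation}\label{E:lil}
\frac{|S_j|}j+|\bar S_j|+\Big|\sum_{i=j}^{j'}\frac{E_i-1}i\Big|+\Big|\log\frac{n\xi_j}j\Big|=O(\ell_j).
\end{equation}
Bernstein's inequality and the Borel--Cantelli lemma give
\begin{equation}\label{E:incr}
S_{K+1}-S_k=O(\sqrt{m\log K}+\log K).
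\end{equation}
Finally, $t_k:=S_k/k-\bar S_k$ satisfies
\begin{equation}\label{E:erg}
\sum_{k\le K}t_k^2=(1+o(1))\log K.
\end{equation}
To see this, take a Brownian motion $B$ with $S_{\lfloor x\rfloor}-B(x)=O(\log x)$ almost surely \citep{KMT}. Let $t(x):=B(x)/x-x^{-1}\int_0^xB(y)y^{-1}\mathrm dy$. Then $t_k-t(x)=O(\log^2(2k)/k)$ for $k\le x<k+1$, so the sum equals $\int_1^Kt(x)^2\mathrm dx+O(1)$. The process $e^{y/2}t(e^y)$ is stationary and Gaussian, with variance $\int_0^1(1+\log v)^2\mathrm dv=1$ and covariance tending to zero. The ergodic theorem gives (\ref{E:erg}).

\begin{lem}\label{L:hill}
Under (\ref{E:smooth}),
\begin{gather}
\begin{aligned}
\hat\gamma_j&=\gamma+\gamma S_j/j+a_K\big\{(j/K)^\beta/(1+\beta)+o(1)\big\},\\
\bar\gamma_j&=\gamma+\gamma\bar S_j+a_K\big\{(j/K)^\beta/(1+\beta)^2+o(1)\big\},
\end{aligned}\label{E:hill}\\
\hat\gamma_{\mathrm V,j}=\bar\gamma_j+O\big(\log^{3/2}(2j)/j+a_j^2\big),\label{E:vries}\\
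\hat\gamma_{K+1}-\bar\gamma_{\mathrm{up},K,k}=O\big(r\sqrt{m/K}+\log K/K\big).\label{E:local}
\end{gather}
The last bound also holds for $\hat\gamma_{K+1}-\hat\gamma_k$ if $k\ge K/2$.

Under (\ref{E:second}) alone, $\hat\gamma_j$ and $\hat\gamma_{\mathrm V,j}$ differ by $o(a_K)$ from their values, at the same $\xi_i$, for a distribution satisfying (\ref{E:smooth}). In particular (\ref{E:hill}) remains true.
\end{lem}

\begin{proof}
Under (\ref{E:smooth}) we have $Z_j=(\gamma+\zeta_j)E_j$, where $\zeta_j$ is an average of $-sQ'(s)-\gamma$ over $[\xi_j,\xi_{j+1}]$. By (\ref{E:lil}) and the uniform convergence theorem for regularly varying functions, $\zeta_j=O(a_j)$ and $\zeta_j=a_K\{(j/K)^\beta+o(1)\}$. Summation by parts and the strong law give (\ref{E:hill}). They also show that $\hat\gamma_j-\gamma$ and $\bar\gamma_j-\gamma$ are $O(\ell_j+|a_j|)$, and that $\hat\gamma_j$ is bounded away from zero.

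The $i$-th log-spacing in $M_j$ equals $\gamma h_i^j+v_i$, with $v_i:=\sum_{l=i}^j(Z_l-\gamma)/l$. By (\ref{E:lil}) and Potter's bound $|a_l|\le2|a_j|(l/j)^{\beta/2}$, we have $v_i=O(\ell_i+|a_j|)$. Changing the order of summation gives
\[
\frac1j\sum_{i\le j}(h_i^j)^2=2-\frac{h_1^j}j,\qquad
\frac1j\sum_{i\le j}h_i^jv_i=\hat\gamma_j+\bar\gamma_j-2\gamma-\frac{v_1}j.
\]
Hence
\[
M_j-2\hat\gamma_j\bar\gamma_j=\frac1j\Big(\sum_{i\le j}v_i^2-\gamma^2h_1^j-2\gamma v_1\Big)-2(\hat\gamma_j-\gamma)(\bar\gamma_j-\gamma),
\]
which proves (\ref{E:vries}). For $k\ge K/2$, the bound on $\hat\gamma_{K+1}-\hat\gamma_k$ follows from (\ref{E:incr}) and
\[
(K+1)(\hat\gamma_{K+1}-\hat\gamma_k)=\sum_{i=k+1}^{K+1}(Z_i-\gamma)-m(\hat\gamma_k-\gamma).
\]
Averaging gives (\ref{E:local}) for these $k$. For $k<K/2$, the left side of (\ref{E:local}) is $O(r)$ by (\ref{E:hill}).

Under (\ref{E:second}) we have $Q(s)=\mathrm{const}-\gamma\log s-(1+o(1))A(1/s)/\beta$ \citep[Theorem B.2.2]{dHF}. By Karamata's theorem, $Q=Q^0+o(A(1/s))$ for a function $Q^0$ with $-s(Q^0)'(s)=\gamma+A(1/s)$. Replacing $Q^0$ by $Q$ changes all log-spacings involved by $o(a_K)$. Since $\hat\gamma_j$, $1/\hat\gamma_j$ and $M_j$ are bounded, the last assertion follows.
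\end{proof}

Put $\Sigma(K):=K\cE(K)$ and
\[
D(K):=K(K+1)\{\cE(K+1)-\cE(K)\}=K\{\Sigma(K+1)-\Sigma(K)\}-\Sigma(K).
\]
Up to absolute constants,
\begin{equation}\label{E:VD}
\sqrt{V(K)}\asymp K^{-2}\max_{-2\le i\le1}|D(K+i)|.
\end{equation}

\begin{lem}\label{L:crit}
With $\kappa$ as in (\ref{E:psi}),
\begin{equation}\label{E:Sigma}
\Sigma(K)=\gamma^2\log K+\kappa Ka_K^2+o(Kr^2).
\end{equation}
If (\ref{E:smooth}) holds, or if $Ka_K^2=O(1)$, then also
\begin{equation}\label{E:D}
D(K)=2\beta\kappa Ka_K^2-\gamma^2\log K+o(Kr^2).
\end{equation}
\end{lem}

\begin{proof}
Assume (\ref{E:smooth}) first. Let $g(u):=\alpha u^\alpha/(1-u^\alpha)$. For $k<K$, (\ref{E:bias}) gives
\begin{equation}\label{E:prod}
w(u)\bar b_{K,k}=c_{K,k}(\bar\gamma_K-\bar\gamma_{k-1}),\qquad c_{K,k}:=\frac{k-1}k\,\frac{K-k}{K-k+1}\,g(u).
\end{equation}
We insert (\ref{E:hill}) into (\ref{E:prod}) for $u\le1/2$, and into the definition of $\bar b_{K,k}$ for $u>1/2$. This gives
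\begin{equation}\label{E:wb}
w(u)\bar b_{K,k}=\frac{a_Kg(u)(1-u^\beta)}{(1+\beta)^2}+u^\alpha\{O(\ell_k)+o(a_K)\}.
\end{equation}
With (\ref{E:vries}) we obtain
\begin{equation}\label{E:R}
R_{K,k}=-\gamma t_k+a_K\psi(u)+O\big(u^\alpha\ell_k+\log^{3/2}(2k)/k\big)+o(a_K).
\end{equation}
The squares of the error terms sum to $O(\log\log K)+o(Ka_K^2)=o(Kr^2)$. Also $|a_K|\sum_{k\le K}|t_k|=O(|a_K|K\ell_K)=o(Kr^2)$. Now (\ref{E:Sigma}) follows from (\ref{E:erg}) and the Cauchy--Schwarz inequality.

We need finer bounds near the diagonal. Let
\[
d_{K,k}:=\bar\gamma_{\mathrm{up},K+1,k}-\bar\gamma_{\mathrm{up},K,k}=\frac{\hat\gamma_{K+1}-\bar\gamma_{\mathrm{up},K,k}}{m+1},
\]
so that $\bar b_{K+1,k}-\bar b_{K,k}=d_{K,k}-d_{K,1}$. We also have
\[
R_{K,k}=(w(u)-1)\bar b_{K,k}+(\bar\gamma_{\mathrm{up},K,k}-\hat\gamma_k)+(\bar\gamma_k-\bar\gamma_K)+(\hat\gamma_{\mathrm V,k}-\bar\gamma_k).
\]
The function $w$ is smooth at $1$. For $k\ge K/2$ the first and third terms are therefore $O(rm/K)$, and Lemma \ref{L:hill} gives
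\begin{align}
R_{K,k}&=O\big(r\sqrt{m/K}+\log^{3/2}K/K+a_K^2\big),\label{E:Rdiag}\\
R_{K+1,k}-R_{K,k}&=O\big(r/\sqrt{mK}+\log K/(mK)\big).\label{E:dRdiag}
\end{align}

For $u\le1-\epsilon$ we take differences in (\ref{E:prod}). Here
\[
c_{K+1,k}=g(u)+O(u^\alpha/k),\qquad K(c_{K+1,k}-c_{K,k})=-ug'(u)+O(u^\alpha/k),
\]
and $\bar\gamma_{K+1}-\bar\gamma_K=(\hat\gamma_{K+1}-\bar\gamma_K)/(K+1)$. Hence
\begin{equation}\label{E:dR}
K(R_{K+1,k}-R_{K,k})=a_K\chi(u)+O(u^\alpha\ell_k)+o(a_K),
\end{equation}
where
\[
\chi(u):=\frac{\beta g(u)-ug'(u)(1-u^\beta)}{(1+\beta)^2}=\beta\psi(u)-u\psi'(u).
\]
Both $\psi$ and $\chi$ extend continuously to $[0,1]$, and $\psi(1)=0$. Integration by parts gives $2\int_0^1\psi\chi=(2\beta+1)\kappa$. Now write
\begin{equation}\label{E:dSigma}
\Sigma(K+1)-\Sigma(K)=R_{K+1,K+1}^2+\sum_{k\le K}(R_{K+1,k}-R_{K,k})(R_{K+1,k}+R_{K,k}).
\end{equation}
The first term is $o(r^2)$. By (\ref{E:R}), (\ref{E:dR}) and $\ell_K=o(r)$, the terms with $u\le1-\epsilon$ sum to $2a_K^2\int_0^{1-\epsilon}\psi\chi+o(r^2)$. By (\ref{E:Rdiag}) and (\ref{E:dRdiag}), the others sum to $O(\sqrt\epsilon\,r^2)+o(r^2)$, with a constant that does not depend on $\epsilon$. Thus (\ref{E:dSigma}) equals $(2\beta+1)\kappa a_K^2+o(r^2)$, which proves (\ref{E:D}).

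Without (\ref{E:smooth}) we use the last part of Lemma \ref{L:hill}. By (\ref{E:prod}) for $u\le1/2$ and the formula for $d_{K,k}$ for $u>1/2$, the perturbation changes $R_{K,k}$ by $o(a_K)$ and $R_{K+1,k}-R_{K,k}$ by $o(a_K)/m$. So (\ref{E:Sigma}) is preserved. If $Ka_K^2=O(1)$, then (\ref{E:R})--(\ref{E:dR}) show that the unperturbed residuals satisfy
\[
\sum_{k\le K}\frac{|R_{K,k}|+|R_{K+1,k}|}m=O(r),\qquad\sum_{k\le K}|R_{K+1,k}-R_{K,k}|=O(r).
\]
Hence (\ref{E:dSigma}) changes by $o(|a_K|r+a_K^2\log K)=o(r^2)$, and (\ref{E:D}) is preserved too.
\end{proof}

\begin{lem}\label{L:khat}
Let $\hat\rho$ be as in Theorem \ref{T:cons}, and let $K\le\Km$ be random with $K/\ko\Parrow\infty$. Then the minimizer (\ref{E:khat}) satisfies (\ref{E:ratio}) with $K$ in place of $K^*$.
\end{lem}

\begin{proof}
Put $x:=K/\ko$ and define $k_0$ by
\[
\Big(\frac{k_0}K\Big)^{1+2\alpha}=\frac{\gamma^2(1+\beta)^4}{2\alpha(1+\alpha)^2Ka_K^2}.
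\]
By (\ref{E:kopt}) it suffices to show that $\hat k\sim k_0$. Since $Ka_K^2\gtrsim x$, we have $k_0/K\to0$ and $k_0a_K^2\gtrsim x^\delta$ for some $\delta>0$. In particular $k_0\to\infty$. Potter's bounds give $\ko x^{-3\beta}\lesssim a_K^{-2}\lesssim k_0\le\ko x$.

Kolmogorov's inequality on the blocks $2^i\ko<j\le2^{i+1}\ko$, $i\in\mathbb Z$, shows that, uniformly in $j$,
\[
|S_j|/j+|\bar S_j|=O_p\big(j^{-1/2}(1+|\log(j/\ko)|)\big).
\]
For fixed $\epsilon>0$ and $j\ge\epsilon k_0/2$, this is $O_p(|a_K|x^{-\delta/2}\log x)=o_p(a_K)$. Using this bound in the derivation of (\ref{E:wb}), the error there becomes $u^\alpha o_p(a_K)$ for $k\ge\epsilon k_0$. Also $2\hat\gamma_{\mathrm V,K}-\hat\gamma_K\Parrow\gamma$ by Lemma \ref{L:hill}. With $y=k/k_0$, the criterion in (\ref{E:khat}) thus equals
\[
\frac{\gamma^2}{k_0}\Big\{\frac1y+\frac{y^{2\alpha}}{2\alpha}\Big(\frac{1-u^\beta}{1-u^\alpha}\Big)^2\Big\}(1+o_p(1)),
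\]
uniformly in $y\ge\epsilon$. For $y<\epsilon$ it is at least $\gamma^2(1+o_p(1))/(\epsilon k_0)$. The squared ratio is bounded away from zero and infinity, and it tends to one for bounded $y$. Since $1/y+y^{2\alpha}/(2\alpha)$ has its unique minimum at $y=1$, the claim follows.
\end{proof}

\subsection{The flattest point near $K_n$}

\begin{lem}\label{L:second}
Under the conditions of Theorem \ref{T:phase}, uniformly for $K_n/3\le K\le5K_n$,
\[
D(K)-D(K-1)=2\gamma\Lambda_K(E_{K+1}-1)+O(\log^3K/K).
\]
Here $\Lambda_K$ is a function of $\xi_1,\dots,\xi_{K+1}$, and
\[
\Lambda_K/a_K\to\int_0^1\psi(u)\frac u{1-u}\,\mathrm du\ne0.
\]
\end{lem}

\begin{proof}
In this range $r\asymp|a_K|\asymp\sqrt{\log K/K}$. Let $\nabla^2f(K):=f(K+1)-2f(K)+f(K-1)$. The definition of $D$ gives $D(K)-D(K-1)=K\nabla^2\Sigma(K)$. For $k<K$,
\[
\nabla^2(R_{K,k}^2)=2R_{K,k}\nabla^2R_{K,k}+(R_{K+1,k}-R_{K,k})^2+(R_{K,k}-R_{K-1,k})^2 .
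\]
By (\ref{E:local}), $d_{K,k}=O(\log K/(K\sqrt m))$. The last two squares therefore sum over $k$ to $O(\log^3K/K^2)$. By (\ref{E:Rdiag}), the terms of $\nabla^2\Sigma(K)$ with $k\ge K$ obey the same bound.

From $(m+1)d_{K,k}-(m-1)d_{K-1,k}=\hat\gamma_{K+1}-\hat\gamma_K$ we get
\[
\nabla^2R_{K,k}=(\hat\gamma_{K+1}-\hat\gamma_K)\Big(\frac1{m+1}-\frac1{K+1}\Big)-\frac{2d_{K-1,k}}{m+1}+\frac{2d_{K-1,1}}{K+1}.
\]
The last two terms are $O(m^{-3/2}\log K/K)$. We multiply them by $R_{K,k}$ and sum. For $k\ge K/2$, (\ref{E:Rdiag}) bounds the result by $O(\log^3K/K^2)$. For $k<K/2$ the same bound follows from $\sum_k|R_{K,k}|\le\sqrt{K\Sigma(K)}=O(\sqrt{K\log K})$. Hence
\[
\nabla^2\Sigma(K)=2(\hat\gamma_{K+1}-\hat\gamma_K)\Lambda_K+O\Big(\frac{\log^3K}{K^2}\Big),
\]
where
\[
\Lambda_K:=\sum_{k<K}R_{K,k}\Big(\frac1{m+1}-\frac1{K+1}\Big).
\]
By (\ref{E:R}), the terms of $\Lambda_K$ with $u\le1-\epsilon$ sum to $a_K\int_0^{1-\epsilon}\psi(u)u(1-u)^{-1}\mathrm du+o(r)$. By (\ref{E:Rdiag}), the others sum to $O(\sqrt\epsilon\,r)+o(r)$. This gives the limit of $\Lambda_K/a_K$, which is non-zero because $\psi$ has constant sign. Finally,
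\[
K(\hat\gamma_{K+1}-\hat\gamma_K)=\frac{K}{K+1}(Z_{K+1}-\hat\gamma_K)=\gamma(E_{K+1}-1)+O(r\log K).\qedhere
\]
\end{proof}

The next lemma uses the classical discrete Tanaka formula to count the zero crossings of such a walk.

\begin{lem}\label{L:flat}
For each $T$, let $Y_t$, $v_t$, $e_t$ and $p_t$ be adapted to a filtration $(\cG_t)_{0\le t\le T}$, with
\[
Y_t-Y_{t-1}=v_{t-1}(e_t-1)+p_t ,
\]
where $e_t$ is standard exponential and independent of $\cG_{t-1}$. Put $\theta:=T^{-1/2}\log^3T$ and let $C\ge1$ be a constant. Suppose that, with probability tending to one as $T\to\infty$, we have $C^{-1}\le v_t\le C$ and $|p_t|\le\theta$ for all $t$, and $Y$ changes sign before time $T/2$. Then
\[
Y_*:=\min_{0\le t\le T-4}\ \max_{1\le i\le4}|Y_{t+i}|
\]
satisfies $Y_*=O_p(T^{-1/8}\log T)$, and $\PP(Y_*\le T^{-1/8-\delta})\to0$ for every $\delta>0$.
\end{lem}

\begin{proof}
Truncating $v_t$ and $p_t$ preserves adaptedness and changes $Y$ with probability $o(1)$. We may thus assume that their bounds hold surely. With probability tending to one, all steps are at most $L:=3C\log T$ in absolute value. Put $\sgn0:=1$. The constants $c_i>0$ below depend only on $C$.

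\emph{Upper bound.} Let $\tau$ be the time of the first sign change, or $\lfloor T/2\rfloor$ if that is earlier. Consider the martingale
\[
\mathcal M_s:=\sum_{t=\tau+1}^{\tau+s}\sgn(Y_{t-1})v_{t-1}(e_t-1),
\]
and let $J_s$ be the number of sign changes in these $s$ steps. We have
\[
|Y_t|-|Y_{t-1}|=\sgn(Y_{t-1})(Y_t-Y_{t-1})+2|Y_t|\one\{\sgn Y_t\ne\sgn Y_{t-1}\}.
\]
Hence, with probability tending to one, for all $s\le T/2$,
\begin{equation}\label{E:tanaka}
0\le|Y_{\tau+s}|\le L+\mathcal M_s+\theta s+2LJ_s .
\end{equation}

Fix $\epsilon\in(0,1/4)$. Let $\sigma$ be the exit time of $\mathcal M$ from $(-2\epsilon^2/\theta,\epsilon^{3/2}/\theta)$, capped at $\lfloor\epsilon^2/\theta^2\rfloor=o(T)$. The overshoot has $L^2$-norm $O(\log T)=o(1/\theta)$. Since $\EE\mathcal M_\sigma=0$, an exit at the top has probability at most $2\sqrt\epsilon+o(1)$. Since
\[
\EE\sigma\le C^2\EE\mathcal M_\sigma^2\le(C^2\epsilon^3+o(1))/\theta^2,
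\]
the cap is reached with probability at most $C^2\epsilon+o(1)$. In the remaining case the exit is at the bottom, and (\ref{E:tanaka}) gives $J_\sigma\ge\epsilon^2/(3\theta L)$.

Let $z:=xT^{-1/8}\log T$ with $x>0$ fixed, and let $T$ be large. If $-C-1\le Y_{t-1}\le z$, the condition $|Y_{t-1}+v_{t-1}(e_t-1)|\le z/2$ implies $|Y_t|\le z$. This condition asks $e_t$ to lie in an interval of length at least $z/C$ inside a fixed bounded part of $(0,\infty)$. Its conditional probability is therefore at least $c_1z$.

Directly after a downward sign change, $Y$ lies in $[-C-1,0)$. So the next four values are all in $[-z,z]$ with conditional probability at least $(c_1z)^4$. We start such a trial at every second downward sign change. These stopping times are at least four steps apart. The probability that $J_\sigma\ge\epsilon^2/(3\theta L)$ and all trials fail is thus at most
\[
\exp\{-c_2\epsilon^2z^4/(\theta L)\}=\exp(-c_3\epsilon^2x^4).
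\]
Choosing $\epsilon$ small and then $x$ large proves the upper bound.

\emph{Lower bound.} Let $f$ be a convex function with $f'(y)=\max(-1,\min(1,y/(2L)))$. For $L\ge2$,
\[
f(y+\Delta)-f(y)\ge f'(y)\Delta+\one\{|y|\le L+1\}\frac{\min(\Delta^2,1)}{4L}.
\]
We apply this to each step, sum and take expectations. This gives
\[
\frac{c_4}L\sum_{t<T}\PP(|Y_t|\le L+1)\le\EE|Y_T-Y_0|+\theta T\le C\sqrt T+2\theta T.
\]
If all steps are at most $L$, then $|Y_{t+1}|\le z\le1$ requires $|Y_t|\le L+1$. Moreover, $\PP(|Y_{t+1}|\le z\mid\cG_t)\le2C(z+\theta)$ for all $t$. Therefore
\[
\PP(Y_*\le z)\le o(1)+T^{1/2+o(1)}(z+\theta)^4,
\]
which tends to zero for $z=T^{-1/8-\delta}$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{T:clt}]
(i) With $l=k-1$, (\ref{E:bias}) gives
\[
\bar b_{K,k}-b_{n,K,k}=\frac{\sqrt l}{K-l}\big\{\Xi_n(K/l)-\Xi_n(1)\big\}.
\]
By Lemma \ref{L:process}, the braces converge in distribution to $\gamma\{\Xi(1/c)-\Xi(1)\}$ if $c>0$, and to $-\gamma\Xi(1)$ if $c=0$. In both cases the variance is $2\gamma^2(1-c+c\log c)$. The definition of $\nu$ gives the claim.

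(ii) Suppose that $k$ is constant along a subsequence, and take $Q(s)=-\gamma\log s$. Then $(K-k+1)\bar b_{K,k}/(k-1)$ converges in distribution to $\gamma-\bar\gamma_{k-1}$. This limit is non-degenerate and bounded above. By convergence of types there is no normal limit.

Suppose next that $k/K\to1$ along a subsequence. Put $m:=K-k+1$ and $\epsilon_n:=\min(\sqrt K,K/m)^{-1/2}$, which tends to zero along it. Choose a further subsequence $n_i$ such that $\sum_i\epsilon_{n_i}<\infty$ and $n_is_{i+1}\to0$, where $s_i:=K(n_i)/n_i$. The function
\[
Q(s):=-\gamma\log s+\sum_i\epsilon_{n_i}\one\{s<s_i\}
\]
defines a distribution in $\DoA$. Its Pareto part contributes $O_p(K^{-1/2})$ to $\bar b_{K,k}$.

Let $n=n_i$ and $N:=N(s_i)$. With probability tending to one, no atom other than $s_i$ lies in $(\xi_1,\xi_{K+1})$. By (\ref{E:int}), this atom adds $\epsilon_n(N/j)\one\{N\le j\}$ to $\hat\gamma_j$. The variable $G:=(K+1-N)/\sqrt K$ is asymptotically standard normal. The atom adds at most $\epsilon_nG_+$ to $\sqrt K\bar\gamma_K$. To $\sqrt K\bar\gamma_{\mathrm{up},K,k}$ it adds nothing if $G\le0$, and otherwise
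\[
(1+o_p(1))\,\epsilon_n\min(\sqrt K,GK/m)\ge(1+o_p(1))\min(1,G)/\epsilon_n .
\]
Thus half of the mass of $\sqrt K\bar b_{K,k}$ stays tight and half escapes to infinity. Dividing by a sequence that tends to infinity concentrates mass $1/2$ in intervals of vanishing length. Dividing by a bounded sequence does not give tightness, whatever the centring. Neither is compatible with a non-degenerate normal limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:cons}]
We first show that $K^*\to\infty$ almost surely, uniformly in $\alpha$ from a compact interval. Fix $K\ge3$. As $n\to\infty$, we have $Z_j\to\gamma E_j$ for $j\le K+2$. Hence $V(K)$ converges, uniformly in $\alpha$, to its value at $Z_j=\gamma E_j$.

In this limit $\cE(K+1)$ is a rational function of $E_{K+1}$. It tends to infinity with $E_{K+1}$, because $R_{K+1,2}$ does, while $\cE(K)$ does not involve $E_{K+1}$. So the analytic function $\alpha\mapsto\cE(K+1)-\cE(K)$ is almost surely non-zero at $\alpha=1$ and has finitely many zeros in the interval. These zeros do not depend on $E_{K+2}$. By the same argument, $\cE(K+2)\ne\cE(K)$ at each of them almost surely. The limit of $V(K)$ is therefore bounded away from zero, uniformly in $\alpha$. On the other hand, $V(\lceil\ko\rceil)\to0$ by (\ref{E:D}). Thus $K^*\to\infty$.

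Suppose that $K^*a_{K^*}^2=O(1)$ along a subsequence. Then eventually $2K^*\le\Km$, and (\ref{E:D}) gives $D(K)=-(\gamma^2+o(1))\log K$ for $K$ within distance two of $K^*$ or $2K^*$. Hence $V(2K^*)/V(K^*)\to1/16$, which contradicts the definition of $K^*$. So $K^*/\ko\to\infty$, and Lemma \ref{L:khat} gives (\ref{E:ratio}). Part (i) follows from (\ref{E:ratio}) and Potter's bounds.

In the Hall class, the right side of (\ref{E:ratio}) is equivalent to
\[
\frac{\beta(1+\beta)^2}{\alpha(1+\alpha)^2}\Big(\frac{K^*}{\ko}\Big)^{2(\alpha-\beta)}.
\]
Since $K^*/\ko\to\infty$, this tends to one if and only if $(\alpha-\beta)\log(K^*/\ko)\Parrow0$. We always have $\log(K^*/\ko)\le\log n$. Under (\ref{E:smooth}), the comparison of $K^*$ with $2K^*$ also excludes $K^*a_{K^*}^2=o(\log K^*)$ along any subsequence. In that case $\log(K^*/\ko)\ge(1+o(1))\log\log n/(1+2\beta)$. These two bounds prove part (ii).
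\end{proof}

\begin{proof}[Proof of Theorem \ref{T:phase}]
Fix $\epsilon\in(0,1/2)$. Both $|a_K|$ and $K/\log K$ increase in $K\ge3$. So (\ref{E:Kn}), (\ref{E:VD}) and (\ref{E:D}) give, for large $K$,
\begin{equation}\label{E:outside}
\begin{aligned}
D(K)<0,\quad&\sqrt{V(K)}\asymp K^{-2}\log K&&\text{if }K\le(1-\epsilon)K_n,\\
D(K)>0,\quad&\sqrt{V(K)}\asymp a_K^2/K&&\text{if }K\ge(1+\epsilon)K_n .
\end{aligned}
\end{equation}
Bounded $K$ can be ignored because $K^*\to\infty$.

Let $\cG_K:=\sigma(\xi_1,\dots,\xi_{K+2})$, to which $D(K)$ is adapted. By R\'enyi's representation,
\[
e_K:=(n-K-1)\log\frac{1-\xi_{K+1}}{1-\xi_{K+2}}
\]
is standard exponential and independent of $\cG_{K-1}$. Cauchy's mean value theorem and (\ref{E:lil}) give, for some $s\in[\xi_{K+1},\xi_{K+2}]$,
\[
\frac{e_K}{E_{K+1}}=\frac{n-K-1}{K+1}\,\frac s{1-s}=1+O(\ell_K).
\]
Hence Lemma \ref{L:second} also holds with $e_K$ in place of $E_{K+1}$.

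We apply Lemma \ref{L:flat} to
\[
\pm\sqrt{K_n/\log n}\;D(K),\qquad\lfloor K_n/2\rfloor-3\le K\le\lfloor4K_n\rfloor+1,
\]
with the deterministic sign that makes the coefficient of $e_K-1$ eventually positive. This coefficient then lies between positive constants, and the remainder is $O(K_n^{-1/2}\log^{5/2}n)=o(\theta)$. By (\ref{E:outside}), a sign change occurs in the first half of the range. Let $V_*$ be the minimum of $\sqrt{V(K)}$ over $\lfloor K_n/2\rfloor\le K\le4K_n$. By (\ref{E:VD}) we obtain, for every $\delta>0$,
\begin{equation}\label{E:Vstar}
V_*=O_p(K_n^{-21/8}\log^{3/2}n),\qquad\PP(V_*\le K_n^{-21/8-\delta})\to0 .
\end{equation}
We have $K_n^{21/8}=n^{\vartheta+o(1)}$ with $\vartheta:=21\beta/(4+8\beta)$, and $\vartheta-1$ has the sign of $\beta-4/13$.

(i) Since $a_K^2/K=n^{o(1)}(K/n)^{2\beta}/K$, (\ref{E:outside}) shows that
\[
\sqrt{V(K)}\ge n^{-o(1)}\min(K_n^{-2},n^{-1})\quad\text{whenever }|K/K_n-1|\ge\epsilon .
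\]
For $\beta>4/13$, $V_*$ is of smaller order by (\ref{E:Vstar}). For $\beta=4/13$ in the Hall class, (\ref{E:outside}) gives the lower bound $\sqrt{V(K)}\gtrsim1/n$ on the same set. In this case $K_n^{21/8}\asymp n\log^{13/8}n$, so $V_*=O_p(n^{-1}\log^{-1/8}n)$. In both cases $|K^*/K_n-1|<\epsilon$ with probability tending to one.

(ii) Let $\beta<4/13$. Then $\sqrt{V(\Km)}=n^{-1+o(1)}$, which is of smaller order than both $V_*$ and $K_n^{-2}$. So $K^*>4K_n$ with probability tending to one. On this range $\sqrt{V(K)}\asymp n^{-1}tA(t)^2$ with $t=n/K$. The function $tA(t)^2$ is regularly varying with positive index $1-2\beta$, which forces $\Km/K^*=O_p(1)$. For $K\asymp\Km$, (\ref{E:D}) gives
\[
\sqrt{V(K)/V(\Km)}=(1+o(1))(\Km/K)^{1-2\beta}.
\]
Hence $K^*\sim\Km$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:all}]
In the Hall class with $\alpha=1$, (\ref{E:ratio}) reads
\[
(\hat k/\ko)^3\sim\tfrac14\beta(1+\beta)^2(K^*/\ko)^{2-2\beta}.
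\]
For $\beta\ne1$, (\ref{E:kopt}) and (\ref{E:Kn}) give
\[
\Big(\frac{K_n}{\ko}\Big)^{1+2\beta}\sim\frac{2\beta\log n}{(1+2\beta)(1+\beta)^2\kappa}.
\]
Theorem \ref{T:phase} now yields the statements on $\hat k$. The last statement follows from (\ref{E:hill}) with $j=K=\hat k$, since there $|a_{\hat k}|=n^{-\beta/3+o_p(1)}$ dominates $\ell_{\hat k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:repair}]
(i) We have $\cE(K)\ge R_{K,1}^2/K=\hat\gamma_1^2/(4K)$, while $\min_K\cE(K)\to0$ by (\ref{E:Sigma}). So $K^\dagger\to\infty$. If $K^\dagger=O(\ko)$ along a subsequence, then (\ref{E:Sigma}) gives $\cE(2K^\dagger)/\cE(K^\dagger)\to1/2$, a contradiction. Hence Lemma \ref{L:khat} applies, which settles the case $\rho=-1$.

If $\rho\ne-1$, then $\kappa>0$ and $\cE(K)=(1+o(1))(\gamma^2K^{-1}\log K+\kappa a_K^2)$. Comparison with $K=\lceil K_n\rceil$ shows that $K^\dagger\asymp K_n$. At $K=yK_n$, the expression is equivalent to
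\[
\gamma^2\,\frac{\log K_n}{K_n}\Big(\frac1y+\frac{y^{2\beta}}{2\beta}\Big),
\]
which is minimal at $y=1$. Thus $K^\dagger\sim K_n$, and (\ref{E:logpower}) follows as in Corollary \ref{C:all}.

(ii) By (\ref{E:bias}) and (\ref{E:hill}),
\[
B_j=\bar\gamma_{2j}-\bar\gamma_j=\frac{2^\beta-1}{(1+\beta)^2}\,a_j(1+o(1))+O(\ell_j)
\]
as $j\to\infty$ with $2j\le\Km$, and $B_j=O(1)$ for bounded $j$. Therefore $J_1\asymp n^{(\beta+1/4)/(\beta+1/2)}$ and $J_2\asymp n^{(\beta+1/3)/(\beta+1/2)}$, and the term $O(\ell_j)$ is negligible at both points. So
\[
\log|B_{J_2}/B_{J_1}|=\beta\log(J_2/J_1)+o(1),\qquad\log(J_2/J_1)\asymp\log n.
\]
This gives $(\hat\rho-\rho)\log n\Parrow0$, and Theorem \ref{T:cons}(ii) applies.
\end{proof}

\end{document}
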